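\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbin{\square}}
\renewcommand{\emptyset}{\varnothing}

\title{Smallest cross-saturated sequences of families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018 Buci\'c, Letzter, Sudakov and Tran proved that families
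$\cF_1,\dots,\cF_s\subseteq 2^{[n]}$ which are cross-saturated (i.e.\ maximal
subject to there being no pairwise disjoint sets $A_1\in\cF_1,\dots,A_s\in\cF_s$)
satisfy $\sum_{i=1}^s|\cF_i|\ge (s-1)2^n$. They posed the problem of classifying
the extremal sequences, and suggested that in each of them all but at most two
of the families equal $2^{[n]}$. We prove this for all $n$ and $s$. Thus if at
least three of the families differ from $2^{[n]}$ then
$\sum_{i=1}^s|\cF_i|\ge (s-1)2^n+1$, and we show that this is tight for every
$s\ge3$ and $n\ge2$.
\end{abstract}

\section{Introduction}

Families $\cF_1,\dots,\cF_s\subseteq 2^{[n]}$ are called \emph{cross-dependent}
if there are no pairwise disjoint sets $A_1,\dots,A_s$ with $A_i\in\cF_i$ for
every $i$. They are \emph{cross-saturated} if, moreover, adding a new set to any
one of them destroys this property. A single family is \emph{$s$-saturated} if it
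is maximal subject to having no $s$ pairwise disjoint members.

Every maximal intersecting family has size $2^{n-1}$. In 1974 Erd\H{o}s and
Kleitman \cite{EK} conjectured, more generally, that an $s$-saturated family has
size at least $(1-2^{-(s-1)})2^n$. Nothing better than $2^{n-1}$ was known until
Buci\'c, Letzter, Sudakov and Tran \cite{BLST} obtained $(1-1/s)2^n$, by applying
the following theorem to $s$ copies of the family.

\begin{theorem}[\cite{BLST}]\label{blst}
If $s\ge2$ and $\cF_1,\dots,\cF_s\subseteq2^{[n]}$ are cross-saturated, then
\[
\sum_{i=1}^s|\cF_i|\ge(s-1)2^n .
\]
\end{theorem}

They noted that a lower order term can be gained when all the families are equal,
and Ge, Wang and Xu \cite{GWX} have recently refined the bound for $s$-saturated
families using the Kahn--Kalai--Linial theorem.

For unequal families Theorem \ref{blst} is tight. Call a family an \emph{upset}
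if it is closed under taking supersets, and take
\begin{equation}\label{trivial}
\cF_1\text{ any upset},\qquad
\cF_2=\{A\subseteq[n]:[n]\setminus A\notin\cF_1\},\qquad
\cF_3=\dots=\cF_s=2^{[n]} .
\end{equation}
These families are cross-saturated and $|\cF_1|+|\cF_2|=2^n$. Classifying all the
extremal sequences is the first of two directions for further research raised in
\cite{BLST}. There it is observed that \eqref{trivial} gives all the extremal
sequences with $\cF_3=\dots=\cF_s$, and the following answer is put forward as
plausible.

\begin{conjecture}[\cite{BLST}]\label{conj}
Up to the order of the families, the sequences \eqref{trivial} are the only ones
attaining equality in Theorem \ref{blst}.
\end{conjecture}

We prove Conjecture \ref{conj} in Section \ref{mainsection}, in the form below.
Call a family \emph{proper} if it is not $2^{[n]}$.

\begin{theorem}\label{main}
Let $\cF_1,\dots,\cF_s\subseteq2^{[n]}$ be cross-saturated. If at least three of
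the families are proper, then
\[
\sum_{i=1}^s|\cF_i|\ge(s-1)2^n+1 .
\]
\end{theorem}

The case $t=3$ of the next proposition shows that Theorem \ref{main} is tight for
all $s\ge3$ and $n\ge2$.

\begin{proposition}\label{tight}
For $3\le t\le s$ and $n\ge t-1$ there are cross-saturated families
$\cF_1,\dots,\cF_s\subseteq2^{[n]}$, exactly $t$ of them proper, with
\[
\sum_{i=1}^s|\cF_i|=(s-1)2^n+2\sum_{j=0}^{t-3}\binom{n-1}{j}-(t-2).
\]
\end{proposition}

One auxiliary step is modelled on the recent proof by B\"ottcher, Noohi, Skokan and Talbot
\cite{BNST} of a conjecture of Hilton on pairwise incomparable and uncomplemented
families. They run the slicing induction for a Harris--Kleitman type inequality
without discarding its cross term. That term then pays for sets lying in
different components of the comparability graph of a convex family, and equality
places strong restrictions on the components. We do the same for an inequality of
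Talagrand \cite{Tal} which lies behind Theorem \ref{blst}. It says that upsets
$\cA$ and $\cB$ satisfy $|\cA\cap\overline{\cB}|\ge|\cA\bx\cB|$ (the notation is
defined in Section \ref{prelim}). Section \ref{compsection} contains the proof of
the following refinement.

\begin{theorem}\label{comp}
Let $\cA,\cB\subseteq2^V$ be upsets and let $W\subseteq V$. If the comparability
graph of $\{S\subseteq W:S\in\cA,\ W\setminus S\in\cB\}$ has $c$ connected
components, then
\[
|\cA\cap\overline{\cB}|\ge|\cA\bx\cB|+c-1 .
\]
\end{theorem}

Equality in Talagrand's inequality means that $\cA\cap\overline{\cB}$ is
\emph{lopsided} in the sense of Lawrence \cite{Law}. The two consequences of
equality that we use, namely connectedness and Lemma \ref{shatter}, are instances
of known properties of lopsided families \cite{BCDK,BR,Law}. We prove them
directly so that the paper is self-contained. The new step is Lemmas \ref{meet}
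and \ref{strict}, which show that these properties are incompatible with
saturation once three families are proper. Our results do not improve the known
bounds in the Erd\H{o}s--Kleitman conjecture itself, which remains open.

\section{Preliminaries}\label{prelim}

For a finite ground set $V$, a set $A\subseteq V$ and a family
$\cA\subseteq2^V$, we write $\overline A=V\setminus A$ and
$\overline{\cA}=\{\overline A:A\in\cA\}$. The \emph{comparability graph} of $\cA$
has vertex set $\cA$, two distinct sets being adjacent when one contains the
other. We say that $\cA$ \emph{shatters} $X\subseteq V$ if every subset of $X$
equals $A\cap X$ for some $A\in\cA$.

For upsets $\cA,\cB\subseteq2^V$, their \emph{disjoint occurrence} is
\[
\cA\bx\cB=\{A\cup B:A\in\cA,\ B\in\cB,\ A\cap B=\emptyset\}.
\]
This is an upset contained in $\cA\cap\cB$. The operation $\bx$ is commutative
and associative with identity $2^V$, and an empty product is taken to be $2^V$.
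For $W\subseteq V$ we let
\[
\cC_W(\cA,\cB)=\{S\subseteq W:S\in\cA,\ W\setminus S\in\cB\}.
\]
This convex family is non-empty exactly when $W\in\cA\bx\cB$, and
$\cC_V(\cA,\cB)=\cA\cap\overline{\cB}$. We define
\[
\Delta(\cA,\cB)=|\cA\cap\overline{\cB}|-|\cA\bx\cB| .
\]
For $x\in V$ and $Q=V\setminus\{x\}$, the \emph{slices} of $\cA$ are
$\cA_0=\{A\subseteq Q:A\in\cA\}$ and
$\cA_1=\{A\subseteq Q:A\cup\{x\}\in\cA\}$. They are regarded as families on the
ground set $Q$. If $\cA$ is an upset then so are its slices, and
$\cA_0\subseteq\cA_1$.

Given $\cF_1,\dots,\cF_s\subseteq2^{[n]}$, we write $\cN_i=2^{[n]}\setminus\cF_i$
for the family of sets missing from $\cF_i$. We will use the following
description of saturation from \cite{BLST}.

\begin{lemma}\label{sat}
If $\cF_1,\dots,\cF_s$ are cross-saturated, then each $\cF_i$ is an upset and
\[
\overline{\cN_i}=\cF_1\bx\cdots\bx\cF_{i-1}\bx\cF_{i+1}\bx\cdots\bx\cF_s .
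\]
\end{lemma}

\begin{proof}
A set $A$ lies in $\cN_i$ if and only if $\overline A$ contains pairwise disjoint
sets, one from each $\cF_j$ with $j\ne i$. Indeed, `only if' is maximality and
`if' is cross-dependence. This condition passes from $A$ to its subsets, so every
$\cF_i$ is an upset, and the formula follows.
\end{proof}

In particular, $\cF_i$ is proper if and only if $\emptyset\in\cN_i$.

\section{Proof of Theorem \ref{comp}}\label{compsection}

We begin with the inductive proof of Talagrand's inequality as given in
\cite{BLST}, but we keep the term that is dropped there.

\begin{lemma}\label{slice}
Let $\cA,\cB\subseteq2^V$ be upsets, let $x\in V$, and put
\[
\cR_x=\bigl((\cA_1\bx\cB_0)\cap(\cA_0\bx\cB_1)\bigr)\setminus(\cA_0\bx\cB_0).
\]
Then
\[
\Delta(\cA,\cB)=\Delta(\cA_1,\cB_0)+\Delta(\cA_0,\cB_1)+|\cR_x| .
\]
Consequently $\Delta(\cA,\cB)\ge0$ for all upsets $\cA$ and $\cB$.
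\end{lemma}

\begin{proof}
Exactly one of $S$ and $\overline S$ contains $x$, so
\begin{equation}\label{slices}
(\cA\cap\overline{\cB})_1=\cA_1\cap\overline{\cB_0}
\qquad\text{and}\qquad
(\cA\cap\overline{\cB})_0=\cA_0\cap\overline{\cB_1},
\end{equation}
where complements on the right-hand sides are taken in $V\setminus\{x\}$. We also
have
\[
(\cA\bx\cB)_0=\cA_0\bx\cB_0
\qquad\text{and}\qquad
(\cA\bx\cB)_1=(\cA_1\bx\cB_0)\cup(\cA_0\bx\cB_1).
\]
As $\cA_0\bx\cB_0$ is contained in both $\cA_1\bx\cB_0$ and $\cA_0\bx\cB_1$,
inclusion--exclusion gives
\[
|\cA\bx\cB|=|\cA_1\bx\cB_0|+|\cA_0\bx\cB_1|-|\cR_x| .
\]
Together with \eqref{slices} this proves the identity. When $V=\emptyset$ we have
$\Delta(\cA,\cB)=0$, and so the last statement follows by induction on $|V|$.
\end{proof}

The term $\cR_x$ accounts for components which fail to merge when the two slices
are put back together.

\begin{proof}[Proof of Theorem \ref{comp}]
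We show that $c\le\Delta(\cA,\cB)+1$ by induction on $|W|$. If $W=\emptyset$ then
$c\le1$, and we are done by Lemma \ref{slice}. Otherwise fix $x\in W$ and let
$W'=W\setminus\{x\}$. The members of $\cC_W(\cA,\cB)$ containing $x$ form a copy
of $\cC_{W'}(\cA_1,\cB_0)$, and the remaining members form
$\cC_{W'}(\cA_0,\cB_1)$. Let the comparability graphs of these two families have
$c_1$ and $c_0$ components respectively. Then $c\le c_1+c_0$, and by induction
\[
c_1\le\Delta(\cA_1,\cB_0)+1
\qquad\text{and}\qquad
c_0\le\Delta(\cA_0,\cB_1)+1 .
\]
If $c_1=0$ or $c_0=0$, the claim follows from Lemma \ref{slice}. So suppose that
both are positive, which means that $W'\in(\cA_1\bx\cB_0)\cap(\cA_0\bx\cB_1)$.

If $W'\in\cR_x$, then Lemma \ref{slice} gives
$\Delta(\cA,\cB)\ge(c_1-1)+(c_0-1)+1\ge c-1$. If not, then $W'$ is a disjoint
union of some $A\in\cA_0$ and $B\in\cB_0$. In this case $A$ and $A\cup\{x\}$ both
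belong to $\cC_W(\cA,\cB)$, and they are adjacent. Hence $c\le c_1+c_0-1$, and
again $\Delta(\cA,\cB)\ge c-1$.
\end{proof}

So when $\Delta(\cA,\cB)=0$, every non-empty $\cC_W(\cA,\cB)$ has a connected
comparability graph. We will apply this through the next lemma.

\begin{lemma}\label{shatter}
Let $\cA,\cB\subseteq2^V$ be upsets with $\Delta(\cA,\cB)=0$. If
$\cA\cap\overline{\cB}$ shatters $X$, then $V\setminus X\in\cA\bx\cB$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $X=\emptyset$ then $\cA\cap\overline{\cB}$ is
non-empty, so $V\in\cA\bx\cB$. Otherwise fix $x\in X$. By Lemma \ref{slice} we
have $\Delta(\cA_1,\cB_0)=\Delta(\cA_0,\cB_1)=0$, and both families in
\eqref{slices} shatter $X\setminus\{x\}$. By induction, $V\setminus X$ belongs to
both $\cA_1\bx\cB_0$ and $\cA_0\bx\cB_1$.

Put $W=(V\setminus X)\cup\{x\}$. We have just seen that $\cC_W(\cA,\cB)$ has a
member containing $x$ and a member avoiding $x$. By Theorem \ref{comp} they are
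joined by a path in the comparability graph. Some edge of this path consists of
sets $S\subseteq T$ with $x\in T\setminus S$. Then $S\in\cA$ and
$W\setminus T\in\cB$ are disjoint subsets of $V\setminus X$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsection}

Let $s\ge3$ and let $\cF_1,\dots,\cF_s\subseteq2^{[n]}$ be cross-saturated. Our
plan is to show that $\sum_i|\cF_i|$ exceeds $(s-1)2^n$ by at least
$\Delta(\cF_1,\cF_2)$, and then that this quantity is positive when
$\cF_1,\cF_2,\cF_3$ are proper. The first step refines the counting argument of
\cite{BLST}.

\begin{lemma}\label{count}
We have $\sum_{i=1}^s|\cF_i|\ge(s-1)2^n+\Delta(\cF_1,\cF_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sat} we have $\overline{\cN_1}\subseteq\cF_2$, so $\cN_1$ and
$\overline{\cN_2}$ are disjoint. The sets lying in neither of them are exactly
the members of $\cF_1\cap\overline{\cF_2}$. Thus
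\begin{equation}\label{ends}
|\cN_1|+|\cN_2|=2^n-|\cF_1\cap\overline{\cF_2}| .
\end{equation}
For $3\le j\le s$ let
\[
\cP_j=\cF_1\bx\cdots\bx\cF_{j-1},\qquad
\cQ_j=\cF_{j+1}\bx\cdots\bx\cF_s,\qquad
\cG_j=\cP_j\cap\overline{\cQ_j}.
\]
Lemmas \ref{sat} and \ref{slice} give $|\cN_j|=|\cP_j\bx\cQ_j|\le|\cG_j|$, and
$\cG_j\subseteq\cP_j\subseteq\cF_1\bx\cF_2$. The families $\cG_j$ are pairwise
disjoint. Indeed, if $S\in\cG_j\cap\cG_\ell$ with $j<\ell$, then
$S\in\cP_\ell\subseteq\cF_1\bx\cdots\bx\cF_j$ and
$\overline S\in\cF_{j+1}\bx\cdots\bx\cF_s$, contrary to cross-dependence.
Therefore
\[
\sum_{j=3}^s|\cN_j|\le|\cF_1\bx\cF_2| .
\]
Adding \eqref{ends} we obtain $\sum_{i=1}^s|\cN_i|\le2^n-\Delta(\cF_1,\cF_2)$,
which is the claim.
\end{proof}

We now write $\cK=\cF_3\bx\cdots\bx\cF_s$, and we call an ordered partition
$(S_1,S_2)$ of $[n]$ \emph{good} if $S_1\in\cF_1$ and $S_2\in\cF_2$. The first
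parts of the good partitions are precisely the members of
$\cF_1\cap\overline{\cF_2}$. If $\{i,j\}=\{1,2\}$, then by Lemma \ref{sat} the
complement of any set in $\cN_i$ is a disjoint union of a member of $\cF_j$ and a
member of $\cK$.

\begin{lemma}\label{meet}
Suppose that $\Delta(\cF_1,\cF_2)=0$, and let $\{i,j\}=\{1,2\}$. Let $M$ be an
inclusion-maximal member of $\cN_i$, and write $\overline M$ as a disjoint union
of $A\in\cF_j$ and $X\in\cK$. Then $S_i\cap X\ne\emptyset$ for every good
partition $(S_1,S_2)$.
\end{lemma}

\begin{proof}
Let $Y$ be a non-empty subset of $X$. The set $M\cup Y$ lies in $\cF_i$ by the
maximality of $M$. Its complement contains $A$, and so lies in $\cF_j$. Hence
there is a good partition with $S_i\cap X=Y$.

Suppose that there is also a good partition with $S_i\cap X=\emptyset$. Then
every subset of $X$ occurs as $S_i\cap X$ in some good partition. Taking
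complements within $X$ if $i=2$, we see that $\cF_1\cap\overline{\cF_2}$ shatters
$X$. Lemma \ref{shatter} now gives $\overline X\in\cF_1\bx\cF_2$. Since
$X\in\cK$, this contradicts cross-dependence.
\end{proof}

We apply Lemma \ref{meet} twice, once for each value of $i$, using the first
application to choose the maximal set for the second.

\begin{lemma}\label{strict}
If $\cF_1$, $\cF_2$ and $\cF_3$ are proper, then $\Delta(\cF_1,\cF_2)\ge1$.
\end{lemma}

\begin{proof}
Assume that $\Delta(\cF_1,\cF_2)=0$. As $\cF_1$ is proper, $\cN_1$ has an
inclusion-maximal member $M$. Write $\overline M$ as a disjoint union of
$A\in\cF_2$ and $X\in\cK$. Since $\cK\subseteq\cF_3$ and both $\cF_2$ and $\cF_3$
are proper, $A$ and $X$ are non-empty. Choose $a\in A$ and $x\in X$.

The set $M\cup\{a\}$ belongs to $\cF_1$ and is disjoint from $X$. By Lemma
\ref{meet} with $i=1$, it is not the first part of a good partition, and so its
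complement belongs to $\cN_2$. Extend this complement to an inclusion-maximal
member $M'$ of $\cN_2$, and write $\overline{M'}$ as a disjoint union of
$A'\in\cF_1$ and $X'\in\cK$. Then
\[
A'\cup X'\subseteq M\cup\{a\}.
\]
As $M\notin\cF_1$ and $\cF_1$ is an upset, $A'$ is not a subset of $M$. Hence
$a\in A'$, and therefore $X'\subseteq M$.

Now let $S_1=M\cup\{x\}$ and $S_2=\overline{S_1}$. We have $S_1\in\cF_1$ by the
maximality of $M$, and $S_2\in\cF_2$ because $A\subseteq S_2$. So $(S_1,S_2)$ is
good. But $S_2\cap X'=\emptyset$, since $X'\subseteq M$. This contradicts Lemma
\ref{meet} applied with $i=2$ to $M'$, $A'$ and $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reorder the families so that the first three are proper, and combine Lemmas
\ref{count} and \ref{strict}.
\end{proof}

\begin{proof}[Proof of Conjecture \ref{conj}]
Let $s\ge2$ and suppose that equality holds in Theorem \ref{blst}. By Theorem
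\ref{main} at most two of the families are proper, so after reordering
$\cF_3=\dots=\cF_s=2^{[n]}$. Lemma \ref{sat} then says that $\cF_1$ is an upset
and that $\overline{\cN_2}=\cF_1$. This is exactly \eqref{trivial}.
\end{proof}

It remains to give the construction.

\begin{proof}[Proof of Proposition \ref{tight}]
Let
\[
\cF_1=\cF_2=\{A\subseteq[n]:n\in A\text{ or }|A|\ge n-t+2\},\qquad
\cF_3=\dots=\cF_t=2^{[n]}\setminus\{\emptyset\},
\]
and let $\cF_j=2^{[n]}$ for $j>t$. As $n\ge t-1$, none of the first $t$ families
contains $\emptyset$. Given pairwise disjoint sets from these $t$ families, one
of the first two avoids $n$ and so has at least $n-t+2$ elements, while the other
$t-1$ sets are non-empty. This needs $n+1$ elements, so the families are
cross-dependent.

If $A\in\cN_1=\cN_2$, then $\overline A$ contains $n$ and at least $t-2$ further
elements. These give disjoint singletons from the other $t-1$ proper families, so
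$A$ cannot be added to $\cF_1$ or $\cF_2$. For $3\le j\le t$, the empty set
cannot be added to $\cF_j$, because $[n]$ splits into $\{n\}$, a set of size
$n-t+2$, and $t-3$ singletons. So the families are cross-saturated. Finally,
\[
|\cN_1|=|\cN_2|=\sum_{j=0}^{n-t+1}\binom{n-1}{j}
=2^{n-1}-\sum_{j=0}^{t-3}\binom{n-1}{j}
\]
and $|\cN_3|=\dots=|\cN_t|=1$, which gives the stated total.
\end{proof}

\section{Conclusion}

We do not know whether Proposition \ref{tight} is best possible for $t\ge4$. A
second question is suggested by the case $s=3$ of Theorem \ref{main}, which says
that $2^n-|\cN_1|-|\cN_2|-|\cN_3|$ is positive whenever
$\cN_1\cap\cN_2\cap\cN_3$ is non-empty. Does every cross-saturated triple satisfy
\[
|\cN_1|+|\cN_2|+|\cN_3|+|\cN_1\cap\cN_2\cap\cN_3|\le2^n\,?
\]
We have not been able to prove this. For three equal families it is the case
$s=3$ of the Erd\H{o}s--Kleitman conjecture.

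We end with an example showing that the simpler multipartite statement
$\min_i|\cN_i|\le2^{n-2}$ is false. Partition $[11]$ into a point $z$ and sets
$X,Y$ of size five. For $Z\in\{X,Y\}$ let $\cL_Z\subseteq2^Z$ be an upset with
$9$ members, and let $\cH_Z=\{A\subseteq Z:Z\setminus A\notin\cL_Z\}$, which has
$23$ members. Put
\[
\begin{aligned}
\cF_1&=\{A:A\cap X\in\cH_X\text{ and }A\cap Y\in\cH_Y\},\\
\cF_2&=\{A:z\in A\text{ or }A\cap X\in\cL_X\},\\
\cF_3&=\{A:z\in A\text{ or }A\cap Y\in\cL_Y\}.
\end{aligned}
\]
A member of $\cF_2$ or $\cF_3$ which is disjoint from a member of $\cF_1$ must
contain $z$, so the triple is cross-dependent. Both $\cF_1\bx\cF_2$ and
$\cF_1\bx\cF_3$ have at least $23^2=529$ members, and $\cF_2\bx\cF_3$ has at
least $(32^2-23^2)+9^2=576$. By Lemma \ref{sat}, in any cross-saturated extension
of this triple each family omits more than $512=2^{11-2}$ sets.

\end{document}
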